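\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{taller}[lemma]{$\!\!$}
\newenvironment{blanko}[1]{\begin{taller}{\bfseries #1}\ }{\end{taller}}

\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\even}{\mathrm{even}}
\newcommand{\odd}{\mathrm{odd}}

\title[Cancellation in objective M\"obius inversion]{Cancellation in objective M\"obius inversion:\\ obstructions, natural formulae, and growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The M\"obius function of a M\"obius decomposition space $X$ is a difference $\Phi_\even-\Phi_\odd$ of two families of $\infty$-groupoids. Terms that cancel numerically need not cancel as families. We determine all the obstructions: a formula for the M\"obius function holds at the objective level if and only if it holds numerically in the decomposition space $\Map(A,X)$ for every finite connected complex $A$. The proof rests on a common extension of counting theorems of Burnside and Lov\'asz to $\pi$-finite spaces over a base.

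We then study how much can be cancelled when the intervals of $X$ are lattices. For an interval with $N$ elements, we construct a natural involution which leaves at most $N^{(1+\log_2N)/2}$ simplices, all of dimension at most $\log_2N$. The bound on the dimension is optimal. For semimodular intervals the largest number of terms that can resist cancellation is $N^{\log_2\log_2N+O(1)}$. For symmetry groups of bounded derived length, the objective and numerical growth rates are polynomially related.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

The objective method of Lawvere and Menni~\cite{LM} replaces identities in an incidence algebra by bijections. G\'alvez-Carrillo, Kock and Tonks~\cite{GKT1,GKT2} developed it for decomposition spaces, also known as $2$-Segal spaces~\cite{DK}, with coefficients in $\infty$-groupoids. Their M\"obius inversion principle is an equivalence
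$$
\zeta*\Phi_\even\;\simeq\;\varepsilon+\zeta*\Phi_\odd ,
$$
where $\Phi_\even$ and $\Phi_\odd$ are the families of nondegenerate simplices of even and odd dimension, indexed by their long edge. Under finiteness conditions, homotopy cardinality turns it into the numerical formula $|\mu|=|\Phi_\even|-|\Phi_\odd|$.

Most terms of this formula usually cancel. In the chromatic Hopf algebra, our running example, a graph with $n$ vertices contributes at least $n!$ terms, and their sum is $(-1)^n$. At the objective level a cancellation must respect the symmetries of the graph, and for the graph without edges no cancellation is possible at all. The introduction of \cite{GKT2} leaves the meaning of such obstructions open, and examples are discussed in \cite{GKT:ex}. More recently, Kock and M{\o}ller~\cite{KM} have called for a general study of cancellations in objective linear algebra.

We address two questions: which cancellations lift to the objective level, and how many terms remain when all of them have been made.

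\medskip

The answer to the first comes from a theorem about $\infty$-groupoids, proved in Section~\ref{sec:lifts}. A map is called \emph{finite} if its fibres are $\pi$-finite, and a \emph{complex} is a finite connected CW complex.

\medskip\noindent{\bf Theorem~\ref{thm:lifts}.}
{\em Two finite maps $E\to B$ and $E'\to B$ to a locally finite $\infty$-groupoid are equivalent over $B$ if and only if, for every map from a complex to $B$, the spaces of lifts to $E$ and to $E'$ have the same homotopy cardinality.}

\medskip

In Section~\ref{sec:obstr} we apply this to a M\"obius decomposition space $X$. For each complex $A$, the levelwise mapping space $X^A$ is again a M\"obius decomposition space. When $A$ is a wedge of $r$ circles, its edges are the edges of $X$ equipped with $r$ automorphisms.

\medskip\noindent{\bf Theorem~\ref{thm:obstr}.}
{\em Finite families $P$ and $Q$ over $X_1$ satisfy $\zeta*P\simeq\varepsilon+\zeta*Q$ if and only if $|P^A|-|Q^A|$ is the numerical M\"obius function of $X^A$ for every complex $A$. There is a unique smallest solution $(\mu^+,\mu^-)$.}

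\medskip

Thus the obstructions to objective cancellation are themselves values of numerical M\"obius functions. For $n$-truncated coefficients it is enough to use complexes of dimension at most $n+1$, and this bound cannot be lowered (Corollary~\ref{cor:dim}).

\medskip

For the second question we assume that the decompositions of each edge form a finite poset, called its \emph{interval}. For a general poset, exponentially many terms can survive even if the numerical M\"obius function is $\pm1$ (Example~\ref{ex:poset}). In Section~\ref{sec:halving} we show that this does not happen for lattices, whatever the symmetries.

\medskip\noindent{\bf Theorem~\ref{thm:halving}.}
{\em If the intervals of $X$ are lattices, there are explicit subfamilies $\Psi_n\subset\Phi_n$ with
$$
\zeta*\Psi_\even\simeq\varepsilon+\zeta*\Psi_\odd ,\qquad
\Psi_\even*\zeta\simeq\varepsilon+\Psi_\odd*\zeta .
$$
Over an edge whose interval has $N$ elements, they contain at most $N^{(1+\log_2N)/2}$ simplices, all of dimension at most $\log_2N$.}

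\medskip

Section~\ref{sec:growth} gives finer bounds in two situations. The first covers the chromatic, Fa\`a di Bruno and Connes--Kreimer bialgebras, and Hall algebras of finite modules.

\medskip\noindent{\bf Theorem~\ref{thm:semimod}.}
{\em For a semimodular interval with $N\geq2$ elements, the smallest objective formula has at most $N^{\log_2\log_2N+2}$ terms. For every power $N\geq 2$ of two there is an example which needs at least $N^{\log_2\log_2N-2}$ terms.}

\medskip

The second (Theorem~\ref{thm:solvable}) concerns arbitrary lattices with a solvable symmetry group of derived length $k$. There the number of terms is at most $(N\cdot M(N))^{2^k}$, where $M(N)$ is the largest absolute value of the numerical M\"obius function of a lattice with at most $N$ elements.

We do not determine the exact growth for arbitrary lattices with arbitrary symmetries. Our results place the exponent between $\log_2\log_2N-O(1)$ and $(1+\log_2N)/2$. Nor do we settle whether $M(N)$ is polynomially bounded.

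\medskip\noindent{\bf Related work.}
For families of finite sets, Theorem~\ref{thm:lifts} is Burnside's theorem that a finite $G$-set is determined by its numbers of fixed points~\cite{Burnside}. The idea of recognising an object by counting maps into it, and of isolating the injective maps by inclusion--exclusion, is due to Lov\'asz~\cite{Lovasz}. Cardinalities of mapping spaces and their behaviour under gluing appear in the work of Quinn~\cite{Quinn}.

For an interval which is a poset, the objective M\"obius function is the reduced Lefschetz invariant in the Burnside ring, studied by Th\'evenaz~\cite{Thevenaz}. Its description by fixed points is classical in that case. For finite sets it is Joyal's virtual species inverse to the exponential~\cite{Joyal}. Invariants obtained from commuting tuples of symmetries, which correspond to taking $A$ to be a torus, were computed for partition posets by M{\o}ller~\cite{Moller}.

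The growth of the numerical M\"obius function of a lattice is a problem recorded by Stanley~\cite{Stanley} and studied by Ziegler~\cite{Ziegler}. The inclusion--exclusion formulae of Goaoc et al.~\cite{GMPST} give $M(N)\leq N^{O(\log^2N)}$. They depend on a choice of ordering, so they do not respect symmetries. Meshulam~\cite{Meshulam} proved the homological counterpart of our dimension bound. The matching in Section~\ref{sec:halving} iterates a bijective form of Weisner's theorem~\cite{Weisner} with a canonically chosen element. A halving argument of a similar kind, with arbitrary choices, is used by Wigderson and Yehudayoff~\cite{WY}.

\section{Preliminaries on objective M\"obius inversion}

\begin{blanko}{Finiteness and cardinality \cite{GKT:HLA}.}\label{finite}
We use \emph{space} and \emph{$\infty$-groupoid} interchangeably. Fibres and pullbacks are always homotopy fibres and homotopy pullbacks. A space is \emph{finite} if it has finitely many components, and each has finite homotopy groups, almost all trivial. It is \emph{locally finite} if each component is finite. A \emph{finite map}, or \emph{finite family}, is a map with finite fibres. The \emph{cardinality} of a finite space is
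$$
|S|=\sum_{s\in\pi_0S}\ \prod_{i>0}|\pi_i(S,s)|^{(-1)^i},
$$
which is positive unless $S$ is empty. Finite spaces are closed under pullback. If $T\to S$ is a finite map to a finite space, then $T$ is finite and
\begin{equation}\label{eq:fubini}
|T|=\sum_{s\in\pi_0S}|S_{[s]}|\,|T_s| ,
\end{equation}
where $S_{[s]}$ is the component of $s$ and $T_s$ is the fibre.
\end{blanko}

\begin{blanko}{Complexes and lifts.}
A \emph{complex} is a connected CW complex with finitely many cells. Given $E\to B$ and a map $a\colon A\to B$ from a complex, let $\Gamma_a(E)$ be the space of lifts of $a$ to $E$. It is the fibre of $\Map(A,E)\to\Map(A,B)$ over $a$. If $E\to B$ is finite, then $\Gamma_a(E)$ is finite, by induction on the cells of $A$.

We shall use the standard fact that a connected finite space is equivalent to a CW complex with finitely many cells in each dimension. It follows from Wall's criterion~\cite{Wall}, since the fundamental group is finite and, by Serre's theorem, the homology groups of the universal cover are finitely generated.
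\end{blanko}

\begin{blanko}{M\"obius decomposition spaces \cite{GKT1,GKT2}.}
A map in the simplex category is \emph{active} if it preserves end-points, and \emph{inert} if it preserves distances. A \emph{decomposition space} is a simplicial space $X$ which sends pushouts of active maps along inert maps to pullbacks. It is \emph{complete} if $s_0\colon X_0\to X_1$ is an inclusion of components. In that case a simplex is nondegenerate exactly when its principal edges are \cite[2.16]{GKT2}. Let $\Phi_n$ be the space of nondegenerate $n$-simplices, regarded as a family over $X_1$ by taking the long edge.

A complete decomposition space is \emph{M\"obius} if $X_1$ is locally finite and $\sum_n\Phi_n\to X_1$ is a finite map \cite[8.4]{GKT2}. From now on $X$ is a M\"obius decomposition space.

The convolution of finite families $E$ and $E'$ over $X_1$ is the finite family
$$
E*E'\;=\;X_2\times_{X_1\times X_1}(E\times E')\longrightarrow X_2\stackrel{d_1}{\longrightarrow}X_1 ,
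$$
where the pullback is taken along $(d_2,d_0)$. Up to equivalence it is associative and distributes over sums, and its unit is $\varepsilon=\Phi_0$. The family $\zeta$ is the identity map of $X_1$. By \cite[3.8]{GKT2},
\begin{equation}\label{eq:inv}
\zeta*\Phi_\even\simeq\varepsilon+\zeta*\Phi_\odd,\qquad
\Phi_\even*\zeta\simeq\varepsilon+\Phi_\odd*\zeta .
\end{equation}
The cardinality of a finite family $E$ is the function $f\mapsto|E_f|$ on $\pi_0X_1$. It takes convolution to the product in the numerical incidence algebra $\Q^{\pi_0X_1}$ \cite[\S7]{GKT2}. The inverse of $|\zeta|$ in this algebra is the \emph{numerical M\"obius function} $|\mu_X|$.
\end{blanko}

\begin{blanko}{The objective M\"obius function.}\label{KX}
Over one component of $X_1$, a finite family is a finite sum of connected ones, uniquely up to order and equivalence. The equivalence classes of finite families over $X_1$ therefore form a product of free commutative monoids. This monoid embeds in its group completion $K(X)$, which is a ring under convolution. By \eqref{eq:inv}, the element $\zeta$ is invertible in $K(X)$, with inverse
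$$
\mu=\Phi_\even-\Phi_\odd .
$$
Removing the common summands gives the unique expression $\mu=\mu^+-\mu^-$ in which no connected summand of $\mu^+$ is equivalent over $X_1$ to a connected summand of $\mu^-$.
\end{blanko}

\begin{blanko}{Example.}\label{ex:graphs}
Let $\GG_n$ be the groupoid of finite simple graphs with an ordered partition of the vertex set into $n$ possibly empty parts. These groupoids form a M\"obius decomposition space $\GG$, whose incidence coalgebra is that of the chromatic Hopf algebra \cite[1.13]{GKT2}. The fibre of $\Phi_n$ over a graph is the set of ordered partitions of its vertices into $n$ nonempty parts.
\end{blanko}

\section{Counting lifts}\label{sec:lifts}

In this section we show that a finite family is determined by the cardinalities of its spaces of lifts. The main step is the pointed connected case.

\begin{blanko}{Pointed lifts.}
Fix a pointed connected finite space $(B,b)$. For a pointed finite map $E\to B$ and a pointed map $a\colon A\to B$ from a complex, let $\Gamma^*_a(E)$ be the space of pointed lifts, and put
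$$
Z_E(a)=|\Gamma_a^*(E)| .
$$
This number depends only on the component of the base point of $E$. It equals $1$ when $A$ is a point. A pointed lift over a wedge is a pair of pointed lifts, so
\begin{equation}\label{eq:wedge}
Z_E(a\vee a')=Z_E(a)\,Z_E(a') .
\end{equation}
\end{blanko}

\begin{blanko}{Attaching cells.}
Let $T$ and $F$ be the fibres over $b$ of $a\colon A\to B$ and $E\to B$. A pointed lift $s$ induces homomorphisms $s_*\colon\pi_kT\to\pi_kF$ for $k\geq1$. An element $\alpha\in\pi_kT$ is represented by a pointed map $S^k\to A$ together with a null-homotopy of its composite with $a$. These data extend $a$ to $A\cup_\alpha D^{k+1}$.

An extension of $s$ over the new cell is the same as a null-homotopy of the induced map $S^k\to F$. The space of extensions is therefore empty if $s_*\alpha$ is nontrivial, and is equivalent to $\Omega^{k+1}F$ otherwise.

For a finite set $S$ of such elements $\alpha$, of degrees $k(\alpha)$, let $a_S$ be the map obtained by attaching one cell for each. Then \eqref{eq:fubini} gives
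\begin{equation}\label{eq:cells}
Z_E(a_S)=\big|\{s\in\Gamma^*_a(E)\mid s_*\text{ kills }S\}\big|\cdot\prod_{\alpha\in S}|\Omega^{k(\alpha)+1}F| ,
\end{equation}
where the braces denote a union of components.
\end{blanko}

\begin{lemma}\label{lem:pointed}
Let $E$ and $E'$ be pointed connected spaces with finite pointed maps to $B$, whose fibres $F$ and $F'$ are $n$-truncated, $n\geq0$. If $Z_E=Z_{E'}$ on all pointed complexes over $B$ of dimension at most $n+1$, then $E\simeq E'$ over $B$.
\end{lemma}

\begin{proof}
We first evaluate on spheres. For the constant map $S^k\to B$ the space of pointed lifts to $E$ is $\Omega^kF$. Hence $|\Omega^kF|=|\Omega^kF'|$ for $1\leq k\leq n$, and for $k>n$ both numbers are $1$. Since $|\pi_kF|=|\Omega^kF|\,|\Omega^{k+1}F|$, we obtain
\begin{equation}\label{eq:orders}
|\pi_kF|=|\pi_kF'|\qquad(k\geq1).
\end{equation}
For a loop $a\colon S^1\to B$, the number $Z_E(a)$ is nonzero exactly when the class of $a$ comes from $\pi_1E$. So $\pi_1E$ and $\pi_1E'$ have the same image $I$ in $\pi_1B$.

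Now give $E$ a cell structure with finite skeleta. Let $i\colon A\to E$ be the inclusion of the $(n+1)$-skeleton, let $a$ be its composite with $E\to B$, and let $T$ be the fibre of $a$. The fibres of $i$ are $n$-connected, so $i_*\colon\pi_kT\to\pi_kF$ is bijective for $1\leq k\leq n$. In particular the set $\Sigma$ of nontrivial elements of these groups $\pi_kT$ is finite.

By \eqref{eq:cells} and inclusion--exclusion, the space of pointed lifts to $E$ that kill no element of $\Sigma$ has cardinality
$$
\sum_{S\subset\Sigma}(-1)^{|S|}\,Z_E(a_S)\prod_{\alpha\in S}|\Omega^{k(\alpha)+1}F|^{-1}.
$$
This number is positive, because $i$ is such a lift. All the complexes involved have dimension at most $n+1$, so the sum is unchanged when $E$ and $F$ are replaced by $E'$ and $F'$. There is therefore a pointed lift $s\colon A\to E'$ such that $s_*\colon \pi_kT\to\pi_kF'$ is injective for $1\leq k\leq n$.

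The remaining cells of $E$ have dimension at least $n+2$, and $F'$ is $n$-truncated, so $s$ extends to a map $u\colon E\to E'$ over $B$. The induced maps $\pi_kF\to\pi_kF'$ are injective for all $k\geq1$, hence bijective by \eqref{eq:orders}. Compare the long exact sequences of the two fibrations, ending them with
$$
\pi_2B\to\pi_1F\to\pi_1E\to I\to1
$$
and its analogue for $E'$. The five lemma shows that $u$ is bijective on all homotopy groups. As $E$ and $E'$ are connected, $u$ is an equivalence.
\end{proof}

\begin{thm}\label{thm:lifts}
Let $E$ and $E'$ be finite families over a locally finite space $B$. Then $E\simeq E'$ over $B$ if and only if $|\Gamma_a(E)|=|\Gamma_a(E')|$ for every map $a$ from a complex to $B$. If the fibres of both families are $n$-truncated, $n\geq0$, it is enough to consider complexes of dimension at most $n+1$.
\end{thm}

\begin{proof}
Necessity is clear. For sufficiency we may work over one component at a time. So assume that $B$ is connected, choose a base point $b$, and choose $n$ such that both fibres are $n$-truncated.

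For a pointed complex $a\colon A\to B$, evaluation at the base point is a map $\Gamma_a(E)\to E_b$. Its fibre over $e$ is the space of pointed lifts to $(E,e)$. By \eqref{eq:fubini},
$$
|\Gamma_a(E)|=\sum_{e\in\pi_0E_b}|(E_b)_{[e]}|\cdot Z_{(E,e)}(a),
$$
and likewise for $E'$. By \eqref{eq:wedge}, each $Z_{(E,e)}$ is a character of the monoid of equivalence classes of pointed complexes over $B$ of dimension at most $n+1$. Distinct characters of a monoid are linearly independent, by Dedekind's lemma. So for every character $\chi$ the total coefficient
\begin{equation}\label{eq:coeff}
\sum_{e\,:\,Z_{(E,e)}=\chi}|(E_b)_{[e]}|
\end{equation}
is the same for $E$ and $E'$.

By Lemma~\ref{lem:pointed}, the character of a point determines the equivalence class over $B$ of the component of $E$ or $E'$ containing it. Fix a connected finite family $C$, and let $m$ and $m'$ be its multiplicities in $E$ and $E'$. Summing \eqref{eq:coeff} over the characters belonging to $C$ gives $m|C_b|=m'|C_b|$. Since $|C_b|>0$, we have $m=m'$.
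\end{proof}

\section{The obstructions to cancellation}\label{sec:obstr}

We now interpret the numbers in Theorem~\ref{thm:lifts} as elements of numerical incidence algebras. For a complex $A$ write $E^A=\Map(A,E)$, and let $X^A$ be the simplicial space $[n]\mapsto(X_n)^A$.

\begin{prop}\label{prop:XA}
The simplicial space $X^A$ is a M\"obius decomposition space. The assignment $E\mapsto|E^A|$ defines a ring homomorphism
$$
\chi_A\colon K(X)\longrightarrow\Q^{\pi_0X_1^A},
$$
and $\chi_A(\mu)$ is the numerical M\"obius function of $X^A$.
\end{prop}

\begin{proof}
The functor $\Map(A,-)$ preserves limits, so $X^A$ is a decomposition space. Since $A$ is connected, the functor also preserves sums. Applying it to $X_1\simeq X_0+\Phi_1$ shows that $X^A$ is complete and that its space of nondegenerate edges is $\Phi_1^A$. The space $\Phi_n$ is the pullback of $(\Phi_1)^n$ along the principal-edge map $X_n\to(X_1)^n$. Hence $\Phi_n^A$ is the space of nondegenerate $n$-simplices of $X^A$.

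The space $X_1^A$ is the sum of the finite spaces $B^A$, where $B$ runs through the components of $X_1$, so it is locally finite. The fibre of $\sum_n\Phi_n^A\to X_1^A$ over $a$ is the finite space $\Gamma_a(\sum_n\Phi_n)$. Thus $X^A$ is M\"obius.

Convolution is defined by a pullback, so $E\mapsto E^A$ preserves convolution, as well as sums, $\varepsilon$ and $\zeta$. Composing with cardinality gives the ring homomorphism $\chi_A$. It takes the inverse of $\zeta$ to the inverse of the numerical zeta function of $X^A$.
\end{proof}

\begin{thm}\label{thm:obstr}
The homomorphisms $\chi_A$ are jointly injective. For finite families $P$ and $Q$ over $X_1$ the following are equivalent.
\begin{enumerate}
\item $\zeta*P\simeq\varepsilon+\zeta*Q$.
\item $P*\zeta\simeq\varepsilon+Q*\zeta$.
\item $P+\Phi_\odd\simeq Q+\Phi_\even$.
\item $P\simeq\mu^++C$ and $Q\simeq\mu^-+C$ for some finite family $C$.
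\item $|P^A|-|Q^A|=|\mu_{X^A}|$ for every complex $A$.
\end{enumerate}
Conditions {\rm(3)--(5)} are also equivalent over each component of $X_1$ separately. If $P$, $Q$ and all $\Phi_k$ have $n$-truncated fibres, $n\geq0$, then {\rm(5)} need only be checked for $\dim A\leq n+1$.
\end{thm}

\begin{proof}
We have $\chi_A(E)(a)=|\Gamma_a(E)|$, so joint injectivity is Theorem~\ref{thm:lifts}. By \ref{KX}, each of (1)--(4) says that $P-Q=\mu$ in $K(X)$. By Proposition~\ref{prop:XA}, condition (5) says that the two families in (3) have spaces of lifts of equal cardinality. Theorem~\ref{thm:lifts}, applied over $X_1$ or over one of its components, shows that this is equivalent to (3), and gives the bound on the dimension.
\end{proof}

\begin{cor}\label{cor:total}
The families $\Phi_\even$ and $\Phi_\odd$ are equivalent over a component $B$ of $X_1$ if and only if $|\mu_{X^A}|$ vanishes on $B^A$ for every complex $A$. \qed
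\end{cor}

Joint injectivity applies to every identity in $K(X)$, not only to formulae for $\mu$. On the other hand, M\"obius functions are already as general as possible.

\begin{prop}\label{prop:universal}
Let $E$ and $E'$ be finite families over a connected finite space $B$. There is a M\"obius decomposition space $X$, with $B$ as a component of $X_1$, such that $\mu=E-E'$ over $B$.
\end{prop}

\begin{proof}
Let $\Theta$ be the poset with two minimal and three maximal elements and all six relations between them. For $b\in B$ let $\mathcal C_b$ be the $\infty$-category obtained from $1+E_b+(E'_b\times\Theta)$ by adjoining a new initial object and a new terminal object. Let $X_n$ be the total space of the family $b\mapsto\Map([n],\mathcal C_b)$.

The Segal and completeness conditions hold in each fibre over $B$, so they hold for $X$. Segal spaces are decomposition spaces~\cite{GKT1}. Each $X_n$ is finite, and a string of non-invertible arrows in $\mathcal C_b$ has length at most three. Hence $X$ is M\"obius.

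The arrows from the initial to the terminal object form a component of $X_1$ equivalent to $B$. Over it, the only nonempty $\Phi_n$ are among
$$
\Phi_1=B,\qquad\Phi_2=B+E+5E',\qquad\Phi_3=6E' .
$$
Their alternating sum is $E-E'$.
\end{proof}

\begin{cor}\label{cor:dim}
For each $n\geq0$ there are a M\"obius decomposition space $X$ and a component $B$ of $X_1$, over which all $\Phi_k$ have $n$-truncated fibres, such that $|\mu_{X^A}|$ vanishes on $B^A$ whenever $\dim A\leq n$, although $\Phi_\even\not\simeq\Phi_\odd$ over $B$.
\end{cor}

\begin{proof}
In Proposition~\ref{prop:universal} take $B=K(\Z/2,n+1)$, let $E$ be a point, and let $E'=B\times K(\Z/2,n)$. The two families have the same fibre and are not equivalent. Every map to $B$ from a complex of dimension at most $n$ is null-homotopic, so it has equivalent spaces of lifts to $E$ and $E'$.
\end{proof}

\begin{blanko}{Intervals.}\label{intervals}
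We say that an edge $f$ \emph{has interval} $L$, where $L$ is a finite poset with least element $0$ and greatest element $1$, if the fibres $(X_n)_f$ are equivalent, compatibly with all active maps, to the sets of sequences
$$
0=x_0\leq x_1\leq\dots\leq x_n=1 .
$$
The finite group $G=\Aut(f)=\pi_1(X_1,f)$ then acts on $L$. The fibre $(\Phi_n)_f$ is the $G$-set of strictly increasing sequences, which we call \emph{chains of length $n$}. A chain always includes the two ends of the interval.

Write $\mu_L(x,y)$ for the classical M\"obius function of $L$, and $\mu(L)=\mu_L(0,1)$. A pointed map $a$ from a complex to the component of $f$ determines a subgroup $H\leq G$, the image of $\pi_1A$. Every subgroup arises from a wedge of circles. The lifts of $a$ to a family of sets are the $H$-fixed points of the fibre. Since the $H$-fixed chains are the chains of the fixed poset $L^H$, Hall's formula gives
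\begin{equation}\label{eq:marks}
|\mu_{X^A}|(a)=\mu(L^H).
\end{equation}
In this case Theorem~\ref{thm:obstr} reduces to Burnside's theorem.
\end{blanko}

\begin{blanko}{Example (continued).}
The interval of a graph with vertex set $V$ is the Boolean lattice of subsets of $V$. For a group $H$ of automorphisms, the fixed lattice is Boolean on the set of orbits, so \eqref{eq:marks} equals $(-1)^{|V/H|}$. The classical value $(-1)^{|V|}$ is therefore valid objectively if and only if
$$
|V/H|\equiv|V|\pmod 2\qquad\text{for every group $H$ of automorphisms of the graph.}
$$
This holds for the path with four vertices and fails for the path with three, although both have automorphism group of order two.
\end{blanko}

\section{Natural cancellation in lattices}\label{sec:halving}

Weisner's theorem cancels chains in a lattice once an element has been chosen. In this section we make the choice canonically, in such a way that each step of a surviving chain at least halves the size of the remaining interval.

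\begin{blanko}{The pivot.}
Let $I=[p,q]$ be an interval in a finite lattice, with $p<q$. Call $x\in I$ \emph{heavy} if $|[x,q]|>|I|/2$. The element $p$ is heavy. The \emph{pivot} $w$ of $I$ is the join of all heavy elements.
\end{blanko}

\begin{lemma}\label{lem:half}
Let $w$ be the pivot of $I=[p,q]$, and let $x\in I$.
\begin{enumerate}
\item If $x>p$ and $x\wedge w=p$, then $|[x,q]|\leq|I|/2$.
\item If $w=q$ and $x<q$, then $|[p,x]|\leq|I|/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) we have $x\not\leq w$, so $x$ is not heavy. For (2), suppose that $|[p,x]|>|I|/2$. For every heavy $y$, the sets $[p,x]$ and $[y,q]$ must then intersect, so $y\leq x$. It follows that $w\leq x$, a contradiction.
\end{proof}

\begin{blanko}{Critical chains.}
We define the \emph{critical} chains of an interval by induction on its size. The unique chain of a one-element interval is critical. Let $p=x_0<\dots<x_k=q$ be a chain with $k\geq1$, and let $w$ be the pivot of $[p,q]$.
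\begin{itemize}
\item If $w<q$, the chain is critical when $x_1\wedge w=p$ and $x_1<\dots<x_k$ is critical in $[x_1,q]$.
\item If $w=q$, the chain is critical when $x_0<\dots<x_{k-1}$ is critical in $[p,x_{k-1}]$.
\end{itemize}
\end{blanko}

\begin{lemma}\label{lem:involution}
The non-critical chains of a finite lattice carry an involution which changes the length by one and commutes with all lattice isomorphisms.
\end{lemma}

\begin{proof}
We use induction on the size of the interval $[p,q]$. If $p=q$ there is nothing to define. Otherwise let $w$ be the pivot, and let $x_0<\dots<x_k$ be non-critical.

If $w=q$, apply the involution of $[p,x_{k-1}]$ to $x_0<\dots<x_{k-1}$. If $w<q$ and $x_1\wedge w=p$, apply the involution of $[x_1,q]$ to $x_1<\dots<x_k$. In both cases the subchain is non-critical, and its end-points are not moved. So these rules define involutions.

There remain the chains with $w<q$ and $x_1\wedge w>p$, all of which are non-critical. Let $i$ be the largest index with $x_i\leq w$. Then $i<k$, and the element $t=x_{i+1}\wedge w$ satisfies $x_i\leq t<x_{i+1}$. If $t>x_i$, insert $t$ in the chain. If $t=x_i$, delete $x_i$; here $i\neq0$, because $x_1\wedge w>p$.

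After an insertion, $t$ is the last element below $w$, and the rule deletes it. After a deletion, the last element below $w$ is $x_{i-1}<x_{i+1}\wedge w$, and the rule inserts $x_i$ again. Finally, neither operation changes the value of $x_1\wedge w$, since it can alter $x_1$ only by exchanging an element $y$ with $y\wedge w$. So the rule is an involution on the remaining chains.

The construction involves no choices, so it commutes with isomorphisms.
\end{proof}

\begin{lemma}\label{lem:count}
A lattice with $N$ elements has at most $N^{(1+\log_2N)/2}$ critical chains, each of length at most $\log_2N$.
\end{lemma}

\begin{proof}
The function $h(t)=t^{(1+\log_2t)/2}$ is increasing for $t\geq1$, and satisfies $h(1)=1$ and $h(t)=t\,h(t/2)$. Let $N\geq2$. A critical chain is obtained by adding one step to a critical chain in one of at most $N$ subintervals. By Lemma~\ref{lem:half}, each of these has at most $N/2$ elements. Both claims follow by induction.
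\end{proof}

\begin{thm}\label{thm:halving}
Suppose that every edge of $X$ has an interval which is a lattice. The critical chains of length $n$ form a subfamily $\Psi_n\subset\Phi_n$, and
$$
\zeta*\Psi_\even\simeq\varepsilon+\zeta*\Psi_\odd,\qquad
\Psi_\even*\zeta\simeq\varepsilon+\Psi_\odd*\zeta .
$$
If the interval of $f$ has $N$ elements, then $(\Psi_n)_f$ is empty for $n>\log_2N$, and
$$
\sum_n|(\Psi_n)_f|\leq N^{(1+\log_2N)/2}.
$$
\end{thm}

\begin{proof}
A family of sets over the component of $f$ is the same as an $\Aut(f)$-set. Criticality is invariant under $\Aut(f)$, so it gives a splitting $\Phi_n=\Psi_n+R_n$ over $X_1$. By Lemma~\ref{lem:involution} we have $R_\even\simeq R_\odd$ over $X_1$. Hence
$$
\Psi_\even+\Phi_\odd\;\simeq\;\Psi_\odd+\Phi_\even ,
$$
and Theorem~\ref{thm:obstr} gives the two inversion formulae. The bounds are those of Lemma~\ref{lem:count}.
\end{proof}

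A CULF map, meaning a simplicial map whose naturality squares for active maps are pullbacks, induces isomorphisms of intervals. The families $\Psi_n$ are therefore preserved by pullback along CULF maps, as are the $\Phi_n$.

\section{The growth of the objective M\"obius function}\label{sec:growth}

We finally estimate the size of the smallest formula $\mu^+-\mu^-$.

\begin{blanko}{Weight.}
Let a finite group $G$ act on a finite bounded poset $L$. Write $\mu^G(L)$ for the alternating sum of the $G$-sets of chains, an element of the Burnside ring of $G$. Its \emph{mark} at a subgroup $H$, that is, its signed number of $H$-fixed points, is $\mu(L^H)$. An element of the Burnside ring is determined by its marks.

The \emph{weight} $\|L\|_G$ is the least value of $|P|+|Q|$ over all finite $G$-sets with $P-Q=\mu^G(L)$. It depends only on the image of $G$ in $\Aut(L)$. If an edge $f$ has interval $L$ and $G=\Aut(f)$, then
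$$
\|L\|_G=|\mu^+_f|+|\mu^-_f| .
$$
Every pair $(L,G)$ arises in this way, from the edge $0\leq1$ in the homotopy quotient of the nerve of $L$ by $G$. For trivial $G$ the weight is $|\mu(L)|$. Theorem~\ref{thm:halving} shows that $\|L\|_G\leq N^{(1+\log_2N)/2}$ for every lattice with $N$ elements.

If the stabiliser of a chain determines its length, then no orbit of even chains is isomorphic to an orbit of odd chains. In that case the weight is the total number of chains.
\end{blanko}

\begin{blanko}{Example.}\label{ex:poset}
The lattice hypothesis cannot be dropped. Let $L$ be the ordinal sum of $k$ two-element antichains, with $0$ and $1$ adjoined, and let $G=(\Z/2)^k$ act by exchanging the elements of each pair. Then $|L|=2k+2$ and $\mu(L)=\pm1$. The stabiliser of a chain records which pairs it meets, so $\|L\|_G=3^k$.
\end{blanko}

\begin{blanko}{Example (continued).}\label{ex:boolean}
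Consider the graph with $n\geq1$ vertices and no edges (compare \cite{Joyal,GKT:ex}). Its interval is Boolean with $N=2^n$ elements, and its automorphism group is $S_n$. The stabiliser of a chain of length $k$ has exactly $k$ orbits on the vertices, so nothing cancels. In particular, any subfamilies of the $\Phi_k$ which give an inversion formula must contain the chains of length $n=\log_2N$. The dimension bound in Theorem~\ref{thm:halving} is therefore optimal. Moreover
\begin{equation}\label{eq:lower}
\|L\|_{S_n}\;\geq\;n!\;\geq\;(n/e)^n\;\geq\;N^{\log_2\log_2N-2}.
\end{equation}
So the weight is not polynomially bounded, even for distributive lattices.
\end{blanko}

\begin{blanko}{The closure theorem.}
We shall use the following result of Rota~\cite{Rota}. Let $c$ be a closure operator on a finite poset $P$, and let $\overline P$ be the subposet of closed elements. For $x\in P$ and $y\in\overline P$,
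\begin{equation}\label{eq:closure}
\sum_{z\,:\,c(z)=y}\mu_P(x,z)=
\begin{cases}\mu_{\overline P}(x,y)&\text{if $x$ is closed,}\\0&\text{otherwise.}\end{cases}
\end{equation}
\end{blanko}

\begin{thm}\label{thm:semimod}
Let $L$ be an upper or lower semimodular lattice with $N\geq2$ elements. For every action of a finite group $G$,
$$
\|L\|_G\leq N^{\log_2\log_2N+2}.
$$
For every power $N\geq2$ of two there is such a pair with $\|L\|_G\geq N^{\log_2\log_2N-2}$.
\end{thm}

\begin{proof}
The lower bound is \eqref{eq:lower}. The weight is unchanged by reversing the order, so for the upper bound we may assume that $L$ is upper semimodular.

Let $\sigma(x)$ be the join of the atoms below $x$. This is a $G$-equivariant closure operator on the opposite of $L$, and $\sigma(x)=0$ only for $x=0$. Apply \eqref{eq:closure} to the opposite of each fixed lattice $L^H$. If $\sigma(1)\neq1$, we find that all marks vanish, so the weight is zero. Otherwise $\mu(L^H)=\mu((\sigma L)^H)$ for all $H$, so $\mu^G(L)=\mu^G(\sigma L)$.

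Every element of $\sigma L$ is a join of atoms, and $x\vee a$ covers $x$ whenever $a$ is an atom not below $x$. Thus $\sigma L$ is a geometric lattice. It suffices to bound the number of chains in a geometric lattice with at most $N$ elements.

Geometric lattices are graded and relatively complemented~\cite{Stanley}. For $p\leq x\leq q$, relative complementation says that the map
$$
[p,q]\longrightarrow[p,x]\times[x,q],\qquad y\longmapsto(y\wedge x,\,y\vee x)
$$
is surjective. Hence
\begin{equation}\label{eq:super}
|[p,x]|\cdot|[x,q]|\leq|[p,q]| .
\end{equation}
In particular the rank $d$ is at most $\log_2N$.

We claim that an interval of rank $r\geq1$ with $m$ elements has at most $m^{\lceil\log_2r\rceil}$ maximal chains. This is clear for $r=1$. For $r>1$ put $j=\lceil\log_2r\rceil$. There are at most $m$ choices for the element of rank $\lfloor r/2\rfloor$. It divides the interval into two intervals of rank at most $2^{j-1}$, with $m_1$ and $m_2$ elements, say. By induction and \eqref{eq:super}, there are at most $(m_1m_2)^{j-1}\leq m^{j-1}$ ways to complete the chain. This proves the claim.

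Every chain is one of at most $2^d$ subchains of a maximal chain. So the number of chains is at most $2^dN^{\lceil\log_2d\rceil}\leq N^{\log_2\log_2N+2}$.
\end{proof}

The lower bound \eqref{eq:lower} uses symmetric groups. We now show that in a lattice an abelian normal subgroup of symmetries can be removed at a controlled cost, in contrast with Example~\ref{ex:poset}.

\begin{blanko}{Abelian normal subgroups.}\label{abelian}
Let $G$ act on a finite lattice $L$, and let $U$ be an abelian normal subgroup of $G$. Stabilisers are denoted by subscripts. For $H\leq U$ put
$$
c_H(x)=\bigvee_{h\in H}hx ,
$$
the least $H$-fixed element above $x$.

Fix $x\in L$, and for $H\leq U$ let $\overline H$ be the stabiliser of $c_H(x)$ in $U$. Then $H\leq\overline H$ and $c_{\overline H}(x)=c_H(x)$. If $H\leq H'\leq U$, then $c_{H'}(x)$ is the join of the $H'$-translates of $c_H(x)$. These are all fixed by $\overline H$, because $U$ is abelian, so $\overline H\leq\overline{H'}$. Thus $H\mapsto\overline H$ is a closure operator on the subgroups of $U$.

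The closed subgroups form a lattice $\Lambda_x$, with least element $U_x$ and greatest element $U$. The map $H\mapsto c_H(x)$ is injective on $\Lambda_x$, so $|\Lambda_x|\leq|L|$. Put also
$$
L_x=[0,x]\cap L^{U_x}.
$$
The group $G_x$ acts on $L_x$, and by conjugation on $\Lambda_x$. Its subgroup $U_x$ acts trivially on both.
\end{blanko}

\begin{lemma}\label{lem:abelian}
For every subgroup $K\leq G$,
$$
\mu(L^K)=\sum_{\substack{x\in L^K\\ c_U(x)=1}}\mu(L_x^K)\,\mu(\Lambda_x^K).
$$
\end{lemma}

\begin{proof}
Let $\mathcal U$ be the lattice of subgroups of $U$ normalised by $K$. By the defining recursion for its M\"obius function,
$$
\mu(L^K)=\sum_{D\leq H\text{ in }\mathcal U}\mu_{\mathcal U}(D,H)\,\mu(L^{HK}).
$$
For $D\leq H$ in $\mathcal U$, the map $c_H$ is a closure operator on $L^{DK}$ whose closed elements form $L^{HK}$. So \eqref{eq:closure} expresses $\mu(L^{HK})$ as the sum of $\mu_{L^{DK}}(0,x)$ over the $x\in L^{DK}$ with $c_H(x)=1$. Substituting,
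$$
\mu(L^K)=\sum_{D\in\mathcal U}\ \sum_{x\in L^{DK}}\mu_{L^{DK}}(0,x)\sum_{\substack{H\in\mathcal U\\ c_H(x)=1}}\mu_{\mathcal U}(D,H).
$$
The innermost sum is empty unless $c_U(x)=1$. In that case $c_H(x)=1$ is equivalent to $\overline H=U$, for the closure operator attached to $x$ in \ref{abelian}.

Since $K$ fixes $x$, this operator restricts to $\mathcal U$, where its closed elements form $\Lambda_x^K$. Since $D$ fixes $x$, we have $\overline D=U_x$. By \eqref{eq:closure}, the innermost sum vanishes unless $D=U_x$, and then it equals $\mu(\Lambda_x^K)$. For this $D$ we have $\mu_{L^{DK}}(0,x)=\mu(L_x^K)$.
\end{proof}

\begin{thm}\label{thm:solvable}
Let $M(N)$ be the largest value of $|\mu(L)|$ over lattices with at most $N$ elements. If a finite solvable group $G$ of derived length at most $k$ acts on such a lattice $L$, then
$$
\|L\|_G\leq\big(N\cdot M(N)\big)^{2^k}.
$$
In particular, for each fixed $k$, these weights are bounded by a polynomial in $N$ if and only if $M(N)$ is.
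\end{thm}

\begin{proof}
Fix $N$, and let $W_k$ be the largest weight that occurs for derived length at most $k$. Then $W_0=M(N)$. For $k\geq1$, choose an abelian normal subgroup $U$ such that $G/U$ has derived length at most $k-1$. Lemma~\ref{lem:abelian} says that the two sides of
$$
\mu^G(L)=\sum_{x}\operatorname{Ind}_{G_x}^G\big(\mu^{G_x}(L_x)\cdot\mu^{G_x}(\Lambda_x)\big)
$$
have the same marks, where $x$ runs through representatives of the $G$-orbits with $c_U(x)=1$. So the identity holds in the Burnside ring. Choosing smallest expressions for the factors, we get
$$
\|L\|_G\leq\sum_{x\in L}\|L_x\|_{G_x}\,\|\Lambda_x\|_{G_x}.
$$
The lattices $L_x$ and $\Lambda_x$ have at most $N$ elements. The actions on them factor through $G_x/U_x$, which embeds in $G/U$. Therefore $W_k\leq NW_{k-1}^2$, that is, $NW_k\leq(NW_{k-1})^2$, and the bound follows by induction. The last assertion holds because $W_k\geq M(N)$.
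\end{proof}

\end{document}
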